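# A one-page proof that universal quadratic forms have unbounded rank in every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kala proved that in every degree divisible by 2 or 3 there are infinitely many totally real number fields over which universal quadratic forms need arbitrarily many variables. Yatsyna recently extended this to every degree $d\ge2$, using subfields of cyclotomic fields. We give a short elementary proof that treats all $d\ge 2$ at once. It uses one explicit polynomial, the integral points on one line segment, and the pigeonhole principle.

## 1. Introduction

Let $K$ be a totally real number field of degree $d$, with ring of integers $\mathcal O_K$, trace $\operatorname{Tr}$ and norm $\operatorname{N}$. Write $\mathcal O_K^+$ for the set of totally positive elements of $\mathcal O_K$.

A *lattice of rank $r$* over $K$ is a pair $(\Lambda,Q)$. Here $\Lambda$ is a finitely generated $\mathcal O_K$-submodule spanning $K^r$, and $Q$ is a quadratic form on $K^r$ with $Q(v)\in\mathcal O_K^+$ for all nonzero $v\in\Lambda$. The lattice is *universal* if every element of $\mathcal O_K^+$ equals $Q(v)$ for some $v\in\Lambda$. Totally positive quadratic forms in $r$ variables over $\mathcal O_K$ are the case $\Lambda=\mathcal O_K^r$. We assume neither that $\Lambda$ is free nor that $Q$ is classical.

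**Theorem.** *Let $d\ge2$ and $m\ge1$ be integers. There are infinitely many totally real number fields of degree $d$ over which every universal lattice, and in particular every universal quadratic form, has rank at least $m$.*

### Previous results

The case $d=2$ is due to Blomer and Kala [1, 3], the case $d=3$ to Yatsyna [10] (see also Kala–Tinková [6]), and the case $d=2^h$ to Kala and Svoboda [5]. Density results in degrees 2 and 3 were obtained by Kala–Yatsyna–Żmija [7] and Oller [8].

The main theorem of Kala [4] is the case where $2\mid d$ or $3\mid d$. Its proof takes the quadratic, cubic and multiquadratic results as input. It then passes to composita with $S_k$-fields, using Galois theory and Schur's trace inequality. Doležálek [2] generalized and streamlined the compositum step.

The best result for general $d$, and the simplest previous proof known to us, is due to Yatsyna [11]. He proves the Theorem for every $d\ge2$. More precisely, for large primes $q\equiv1\pmod{2d}$, he shows that universal lattices over the degree $d$ subfield $K$ of $\mathbb Q(\zeta_q)$ have rank $\gg_d\operatorname{disc}(K)^{1/4}$.

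### What is new

Our contribution is the proof, not the statement. We show that a single totally positive integer $\alpha$ with

$$
\operatorname{N}(\alpha)\ \text{prime},\qquad \operatorname{Tr}(1/\alpha)=d,\qquad \alpha\equiv1\pmod{n\mathcal O_K}
$$

forces universal lattices to have large rank when $n$ is large (Lemma 1). We then write down the minimal polynomial of such an $\alpha$ in every degree (Lemma 2). We never need to determine the ring of integers, different, units or Galois group of $\mathbb Q(\alpha)$.

Several ideas are borrowed. Counting short vectors of $\operatorname{Tr}(\delta Q)$, for a totally positive $\delta$ in the codifferent, is the method of [10, 6, 7]; here $\delta=1/\alpha$. In degree 2, that method was applied in [6] to arithmetic progressions arising from continued fractions. Bounding the number of short vectors by reducing modulo an integer is classical. The irreducibility argument is that of Pólya and Szegő [9, Part VIII]. Everything we use from these sources is proved below.

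Beyond the basic properties of algebraic integers, traces and discriminants, we use only three textbook facts:

- Gauss's lemma;
- $|\mathcal O_K/\alpha\mathcal O_K|=|\operatorname{N}(\alpha)|$ for nonzero $\alpha\in\mathcal O_K$;
- for every integer $M\ge1$ there are infinitely many primes $p\equiv1\pmod M$.

## 2. The proof

**Lemma 1.** *Let $K$ be totally real of degree $d\ge2$, let $p$ be a prime, and let $n\ge1$ be an integer. Suppose that $\alpha\in\mathcal O_K^+$ satisfies*

$$
\operatorname{N}(\alpha)=p,\qquad \operatorname{Tr}(1/\alpha)=d,\qquad \frac{1-\alpha}{n}\in\mathcal O_K. \tag{1}
$$

*Then the rank $r$ of every universal lattice over $K$ satisfies $(d+1)^{dr}>n$. Moreover, $p$ divides $\operatorname{disc}(K)$.*

*Proof.* Put $\ell(x)=\operatorname{Tr}(x/\alpha)$, so that $\ell(1)=\ell(\alpha)=d$. The ring $\mathcal O_K/\alpha\mathcal O_K$ has $p$ elements, so it is additively generated by $1$. Hence every $x\in\mathcal O_K$ can be written as $a+\alpha y$ with $a\in\mathbb Z$ and $y\in\mathcal O_K$, and

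$$
\ell(x)=ad+\operatorname{Tr}(y)\in\mathbb Z .
$$

Let $(\Lambda,Q)$ be universal of rank $r$. As an abelian group, $\Lambda\cong\mathbb Z^{dr}$. Since $\alpha$ is totally positive, the quadratic form $q=\ell\circ Q$ takes positive integer values on $\Lambda\setminus\{0\}$.

Consider the $n+1$ distinct elements

$$
\alpha_k=\alpha+k\,\frac{1-\alpha}{n}\in\mathcal O_K\qquad(0\le k\le n).
$$

Each is a convex combination of $\alpha$ and $1$, so it is totally positive and $\ell(\alpha_k)=d$. Choose $v_k\in\Lambda$ with $Q(v_k)=\alpha_k$. These vectors are distinct, and $q(v_k)=d$.

They are also distinct modulo $(d+1)\Lambda$. Indeed, if $v_j-v_k=(d+1)w$ with $0\ne w\in\Lambda$, then the parallelogram law gives

$$
(d+1)^2\le q(v_j-v_k)\le 2q(v_j)+2q(v_k)=4d,
$$

which is false for $d\ge2$. Therefore $n+1\le|\Lambda/(d+1)\Lambda|=(d+1)^{dr}$.

Finally, $\gamma=p/\alpha$ lies in $\mathcal O_K$. It does not lie in $p\mathcal O_K$, because $\alpha$ is not a unit. For all $x\in\mathcal O_K$ we have $\operatorname{Tr}(\gamma x)=p\,\ell(x)\in p\mathbb Z$. Thus the trace form on $\mathcal O_K$ is degenerate modulo $p$, so $p$ divides its determinant $\operatorname{disc}(K)$. ∎

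**Lemma 2.** *Let $d\ge2$ and $n\ge1$ be integers, and put $s=1+2+\dots+(d-1)$. For every sufficiently large prime $p\equiv1\pmod{(sn)^d}$, any root $\alpha$ of*

$$
f(x)=(1-x)^d+(p-1)\,g(x),\qquad\text{where}\quad g(x)=\prod_{i=1}^{d-1}\Bigl(1-\Bigl(1+\frac is\Bigr)x\Bigr),
$$

*generates a totally real field $K$ of degree $d$, lies in $\mathcal O_K^+$, and satisfies (1).*

*Proof.* The $d-1$ numbers $1+i/s$ are distinct, lie in $(1,2]$, and have sum $d$. So both $g(x)$ and $(1-x)^d$ begin with $1-dx$. Since $s^{d-1}g\in\mathbb Z[x]$, the congruence on $p$ gives $(p-1)g=n^dG$ with $G\in\mathbb Z[x]$. Hence

$$
f(x)=p-dp\,x+\dots+(-1)^dx^d\in\mathbb Z[x]. \tag{2}
$$

*All roots of $f$ are real and exceed $1/2$.* The polynomial $g$ has $d-1$ simple real roots, so it takes nonzero values of alternating sign at some points $t_1<\dots<t_d$. For large $p$, the polynomial $f$ has the same signs as $g$ at these points. So $f$ has at least $d-1$ real roots, and then the remaining root is real too. For $x\le1/2$ we have $(1-x)^d>0$ and $g(x)\ge0$, so $f(x)>0$.

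*The polynomial $f$ is irreducible.* Let $h\in\mathbb Z[x]$ be a monic nonconstant factor of $f$. Then $h(1)\neq0$, because $f(1)=(p-1)g(1)\ne0$. Every root $\rho$ of $h$ exceeds $1/2$, so $\rho>|1-\rho|$. Multiplying over these roots gives

$$
|h(0)|>|h(1)|\ge1 .
$$

Since $f(0)=p$ is prime, $(-1)^df$ is not a product of two such factors. By Gauss's lemma, $f$ is irreducible over $\mathbb Q$.

Thus $K=\mathbb Q(\alpha)$ is totally real of degree $d$, and $\alpha\in\mathcal O_K^+$. From (2) we read off

$$
\operatorname{N}(\alpha)=f(0)=p,\qquad \operatorname{Tr}(1/\alpha)=-f'(0)/f(0)=d.
$$

Lastly, $f(\alpha)=0$ says that $\bigl((1-\alpha)/n\bigr)^d=-G(\alpha)$. The right side is an algebraic integer, and hence so is $(1-\alpha)/n$. ∎

**Proof of the Theorem.** Take $n=(d+1)^{dm}$. For each of infinitely many primes $p$, Lemma 2 gives a totally real field $K_p$ of degree $d$ to which Lemma 1 applies. Every universal lattice over $K_p$ therefore has rank greater than $m$. Since $p$ divides the nonzero integer $\operatorname{disc}(K_p)$, each field arises from only finitely many $p$. So there are infinitely many such fields. ∎

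## 3. Examples and comparison

**Examples.** For $d=2$ we get $f=x^2-2px+p$, and we may take $\alpha=p+\sqrt{p(p-1)}$.

For $d=3$, $n=2$ and $p=433$ we get

$$
f=(1-x)^3+48(3-4x)(3-5x)=433-1299x+963x^2-x^3 .
$$

Here $\operatorname{Tr}(1/\alpha)=1299/433=3$, and $(1-\alpha)/2$ is a root of $y^3+480y^2-156y+12$.

**Comparison.** Unlike the proofs in [4] and [2], ours needs no results in low degree, no composita and no case distinction on $d$. It shares the twisted trace form with [11], but each step is more elementary.

| Step | Yatsyna [11] | This paper |
|---|---|---|
| The fields | Galois theory of $\mathbb Q(\zeta_q)$ | One polynomial with prime constant term |
| A positive integral functional | Total and tame ramification, the different, and a totally positive generator of the ramified prime | $\mathcal O_K=\mathbb Z+\alpha\mathcal O_K$ |
| Many totally positive integers on which it is small | An integral basis of Gaussian periods, their trace form, the covering radius of $A_{d-1}$, and lattice points in a simplex | The segment from $\alpha$ to $1$ |
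| Few short vectors | A cited bound for vectors of squared length at most 2 in integral lattices | Pigeonhole modulo $d+1$ |

If one wants only unboundedness, the counting in [11] can also be shortened. That route still needs the cyclotomic subfield, a totally positive generator of its ramified prime, and an estimate for the size of Gaussian periods. Conditions (1) remove these needs. The prime norm and the trace condition make $\ell$ integral, the congruence supplies the elements $\alpha_k$, and convexity makes them totally positive without any estimate.

Our argument does not recover the bound $\operatorname{disc}(K)^{1/4}$ of [11], and we do not claim that our fields are cyclic. It does prove the main theorem of [4] in full, including non-classical forms and non-free lattices, together with its extension to all degrees $d\ge2$ [11, Corollary 1.2].
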